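\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cI}{\mathcal I}
\newcommand{\Fix}{\textsc{Fix}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Definition}[theorem]{Definition}

\begin{document}

\title{Fast-forwarding the Moser-Tardos algorithm: \\ Shearer's criterion without slack}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shearer's criterion is the optimal form of the Lov\'{a}sz Local Lemma for a given dependency graph. Kolipaka \& Szegedy (2011) showed that the Moser-Tardos algorithm is efficient when this criterion holds with an inverse-polynomial slack. The slack cannot be dropped from their theorem: there are $3$-CNF formulas which satisfy the criterion and on which the algorithm takes exponential time. This leaves open whether Shearer's criterion itself is constructive.

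We show that it is, for bad-events of bounded size. Suppose each bad-event depends on $O(1)$ independent variables, and each value of a variable has inverse-polynomial probability. If Shearer's criterion holds, by any margin at all, then we can avoid every bad-event in expected polynomial time. For CNF formulas of length $L$ with at most $k$ literals per clause, the running time is $2^{O(k^3)} L^{O(1)}$. We also show that satisfiability of extremal instances with bad-events of bounded size can be decided in deterministic polynomial time.

The proof locates the places where resampling can be slow. These are places where all dependent events are mutually exclusive. There, every long induced cycle can be removed by an explicit partial assignment. What remains is sufficiently tree-like that we can skip over exponentially many resamplings in a single step.
\end{abstract}

\section{Introduction}
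We first recall the Lov\'{a}sz Local Lemma (LLL), the Moser-Tardos algorithm and Shearer's criterion, and we explain why the known algorithms need slack in that criterion. Our results are stated in Section~\ref{contrib-sec}.

\subsection{The Local Lemma and resampling}
Let $X_1, \dots, X_n$ be independent variables with finite domains, and let $\Omega$ be their joint distribution. We are given a set $\cB$ of $m$ \emph{bad-events}, and we seek a \emph{solution}: an assignment which makes all of them false. The LLL \cite{EL} guarantees a solution if the events are unlikely and each one shares variables with few others.

Until Section~\ref{app-sec}, the bad-events are distinct and \emph{atomic}. That is, each $B$ involves a nonempty set of variables and demands one value for each of them. We write $p_B = P_\Omega(B)$, and $p_I = \prod_{B \in I} p_B$ for $I \subseteq \cB$. All probabilities are rational, and $L$ is the length of the input.

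In the \emph{dependency graph} $G$, two events are adjacent if they share a variable. Two adjacent events \emph{clash} if they demand different values for some variable, and otherwise they \emph{agree}. The clashing pairs form a spanning subgraph $H$ of $G$, known as the lopsidependency graph. For a graph $F$ we write $N_F(B)$ and $N_F[B]$ for open and closed neighborhoods, and $N_F[I] = \bigcup_{B \in I} N_F[B]$. We abbreviate $S \cup \{B\}$ to $S+B$.

The algorithm of Moser \& Tardos \cite{MT}, which we call MT, starts from a sample of $\Omega$. As long as some bad-event is true, it picks one by an arbitrary rule and \emph{resamples} it, drawing new values for its variables.

\subsection{Shearer's criterion}
For a graph $F$ on $\cB$ and a set $S \subseteq \cB$, define
$$
Z_F(S) = \sum_{\substack{I \subseteq S \\ \text{$I$ independent in $F$}}} (-1)^{|I|} p_I .
$$
We say that $F$ satisfies \emph{Shearer's criterion} if $Z_F(S) > 0$ for all $S \subseteq \cB$. When no graph is named, we mean $G$. Shearer \cite{Shearer} proved that this criterion guarantees a solution, and that in general probability spaces no weaker condition on the graph and the probabilities does so. See also \cite{SS}.

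Kolipaka \& Szegedy \cite{KS} showed that MT terminates under Shearer's criterion. They also showed that it makes at most $m/\epsilon$ resamplings in expectation if the criterion has \emph{slack} $\epsilon$, meaning that it still holds when every $p_B$ is multiplied by $1+\epsilon$. Harvey \& Vondr\'{a}k \cite{HV} extended this analysis to other probability spaces. For the original LLL criterion no slack needs to be assumed \cite{MT, HV}. For Shearer's criterion, all the general polynomial bounds that we know of assume an inverse-polynomial slack.

\subsection{Why slack is needed}
\label{slack-sec}
This is a real limitation of MT. An instance is \emph{extremal} if any two adjacent events are mutually exclusive. In that case inclusion-exclusion shows that $Z_G(S)$ is the probability of avoiding $S$, so Shearer's criterion holds whenever a solution has positive probability. Guo, Jerrum \& Liu \cite{GJL} showed that the expected number of resamplings is then exactly
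$$
P_\Omega(\text{exactly one bad-event is true}) \,/\, P_\Omega(\text{no bad-event is true}),
$$
and that this ratio can be exponential.

The following example is essentially theirs. Take uniform bits $x_i, y_i, z_i$ for $i = 1, \dots, \ell$, and the bad-events
$$
x_1 = 0; \qquad (x_i, y_i, z_i) = (1,a,b) \ \text{ for } (a,b) \neq (1,1); \qquad (y_i, z_i, x_{i+1}) = (1,1,0) \ \text{ for } i < \ell .
$$
This instance is extremal, and its only solution is all-ones. There are at least $3^\ell$ assignments in which only the first event is true. So MT needs at least $3^\ell$ resamplings in expectation.

This particular formula is easy to solve by other means. But traps of this kind can have several exits, and can be embedded in a formula which is otherwise only known to be solvable by resampling. To our knowledge, no polynomial-time algorithm was known under Shearer's criterion alone, even for $3$-CNF formulas.

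\subsection{Our contribution: Shearer's criterion with no slack}
\label{contrib-sec}
Throughout, $k \geq 3$ is an upper bound on the number of variables in a bad-event, and $p \in (0,1/2]$ is a lower bound on the probability of a bad-event.

\begin{theorem}
\label{main-thm}
There is a randomized algorithm which, given atomic bad-events satisfying Shearer's criterion, finds a solution in expected time $p^{-O(k^2)} L^{O(1)}$.
\end{theorem}

The bound does not depend on the slack. In Section~\ref{app-sec} we derive the following consequences.

\begin{enumerate}
\item \textbf{General bad-events.} The events need not be atomic. The running time is polynomial whenever each event depends on $O(1)$ variables and each value has probability $L^{-O(1)}$.

\item \textbf{SAT.} A CNF formula with at most $k$ literals per clause, which satisfies Shearer's criterion under the uniform distribution, can be solved in expected time $2^{O(k^3)} L^{O(1)}$. If all clauses have the same length, the time is quasi-polynomial whatever that length is.

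\item \textbf{Extremal instances.} For events on $O(1)$ variables, we can decide in deterministic polynomial time whether an extremal instance has a solution.
\end{enumerate}

Some restriction on the events is necessary. A single bad-event satisfies Shearer's criterion as soon as its probability is below $1$, and if it is given by an arbitrary circuit then avoiding it is NP-hard. Our theorem does not give polynomial time for clauses of unrestricted length, or for exponentially small probabilities. Nor does it cover instances in which $H$ satisfies the criterion but $G$ does not. We leave these cases open.

The proof has three parts. Section~\ref{rare-sec} shows that an event is rarely resampled if it is close to an agreeing pair. Section~\ref{struct-sec} shows that, after preprocessing, we can compute probabilities exactly among the events which agree with no neighbor. Section~\ref{ff-sec} uses these probabilities to simulate MT while paying only for the rare resamplings.

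\textbf{Comparison to earlier work.} It is known that Shearer's criterion need not be tight for events defined by independent variables. Harris \cite{Harris} showed that agreement between events lets MT converge beyond the criterion. He, Li \& Sun \cite{HLS} obtained a gain from the probabilities with which adjacent events intersect. Induced cycles were identified as a source of such gaps in \cite{KS, HLLWX, HLS}. We use both phenomena. However, the algorithmic results in these papers bound the running time of MT itself, so they cannot apply to instances like that of Section~\ref{slack-sec}. Here the gain is used only locally, and the slow part of the process is never run.

\section{Events which are rarely resampled}
\label{rare-sec}
In this section we assume Shearer's criterion. We classify events and variables as follows.

\begin{Definition}
A bad-event is \emph{loose} if it agrees with some neighbor in $G$, and \emph{tight} if it clashes with all of its neighbors. A variable is \emph{exposed} if it belongs to a loose event, and \emph{hidden} otherwise. A bad-event is \emph{outer} if it involves an exposed variable, and \emph{inner} otherwise.
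\end{Definition}

We write $\cT$ for the set of tight events and $\cI$ for the set of inner events. A loose event has no hidden variables. Hence every inner event is tight, and so is every neighbor of an inner event.

Our goal is to bound the number of resamplings of the outer events. We need some standard facts about $Z_F$. Splitting the independent sets according to whether they contain $B$ gives
\begin{equation}
\label{rec-eqn}
Z_F(S+B) = Z_F(S) - p_B Z_F(S \setminus N_F(B)) \qquad \text{for } B \notin S .
\end{equation}
So if $F$ satisfies Shearer's criterion, then $Z_F(S)$ decreases as $S$ grows, and
\begin{equation}
\label{ratio-eqn}
p_B Z_F(S \setminus N_F(B)) < Z_F(S) \qquad \text{for } B \notin S .
\end{equation}

\begin{proposition}
\label{edge-prop}
Every spanning subgraph of $G$ satisfies Shearer's criterion. Furthermore, if $A, A'$ are adjacent in $G$ and agree, then
$$
Z_H(\cB) > p_A p_{A'} Z_H\bigl(\cB \setminus N_H[\{A, A'\}]\bigr) .
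$$
\end{proposition}
\begin{proof}
Suppose $F'$ satisfies the criterion, and $F$ is obtained from $F'$ by deleting an edge $AA'$. If $S$ omits $A$ or $A'$, then $Z_F(S) = Z_{F'}(S) > 0$. Otherwise
$$
Z_F(S) = Z_{F'}(S) + p_A p_{A'} Z_F\bigl(S \setminus N_F[\{A,A'\}]\bigr),
$$
and both terms are positive. Deleting edges one at a time proves the first claim. For the second, take $F = H$ and $S = \cB$ in this identity.
\end{proof}

The next bound is that of \cite{KS}, combined with the lopsided analysis of \cite{MT}. We give a proof since we need it for the graph $H$.

\begin{lemma}
\label{mt-lemma}
For any rule of choosing true events, the expected number of times that MT resamples $B$ is at most $p_B Z_H(\cB \setminus N_H[B]) / Z_H(\cB)$.
\end{lemma}
\begin{proof}
For each variable $i$, draw in advance the successive values $R(i,1), R(i,2), \dots$ that it will take. The $s^{\text{th}}$ resampling which involves $i$ is then of an event demanding $X_i = R(i,s)$.

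Consider a resampling of $B$. Give it depth $1$, and go backward through the earlier resamplings. If the event of such a resampling equals or clashes with the event of some later resampling that has a depth, give it depth one more than the largest such depth. Otherwise give it no depth. Let $I_d$ be the set of events at depth $d$. Among resamplings with a depth, if two have equal or clashing events then the earlier one is deeper. So no event is repeated within a depth, and we obtain a sequence
$$
I_1 = \{B\}, I_2, \dots, I_h \qquad \text{of nonempty independent sets of $H$, with } I_{d+1} \subseteq N_H[I_d].
$$
Different resamplings of $B$ give different sequences, because $B$ occurs in them a different number of times.

Fix such a sequence and a variable $i$. List the values demanded of $X_i$ by the events of $I_h, \dots, I_1$, in this order and with multiplicity, as $j_1, \dots, j_a$. This list is well-defined since events in one $I_d$ do not clash. We claim that if the sequence occurs, then $R(i,s) = j_s$ for all $s \leq a$.

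To see this, consider only the resamplings which involve $i$, up to the last one with a depth. Two resamplings with a depth which demand different values are ordered in the same way by time and by decreasing depth. So those with a depth demand $j_1, \dots, j_a$ in order of time. A resampling with no depth must demand the same value as every later one with a depth. Hence, from the first resampling with no depth onward, all of them demand $j_a$. The claim follows.

The sequence therefore occurs with probability at most $\prod_d p_{I_d}$, which we call its weight. To sum the weights, set $q_I = p_I Z_H(\cB \setminus N_H[I]) > 0$ for each independent set $I$ of $H$. For any $M \subseteq \cB$ we have, with $J$ and $K$ ranging over independent sets,
$$
\sum_{J \subseteq M} q_J = \sum_K p_K \sum_{J \subseteq K \cap M} (-1)^{|K|-|J|} = Z_H(\cB \setminus M).
$$
Taking $M = N_H[I]$ gives
$$
\frac{q_I}{q_\emptyset} = p_I \Bigl( 1 + \sum_{\emptyset \neq J \subseteq N_H[I]} \frac{q_J}{q_\emptyset} \Bigr).
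$$
By induction on $h$, the sequences of length at most $h$ which start with $I$ have total weight at most $q_I/q_\emptyset$. Now take $I = \{B\}$.
\end{proof}

In particular, MT terminates with probability $1$. The bound of Lemma~\ref{mt-lemma} may be exponentially large for an inner event. Near an agreeing pair it is small, because the criterion for $G$ pays for an edge which $H$ does not have.

\begin{proposition}
\label{outer-prop}
Each outer event is resampled at most $p^{-2}$ times in expectation.
\end{proposition}
\begin{proof}
Let $B$ be outer. Then there is a loose event $A$ such that either $B = A$, or $B$ is tight and adjacent to $A$. Let $A'$ be a neighbor which agrees with $A$, and put $U = \cB \setminus N_H[A]$. By monotonicity and Proposition~\ref{edge-prop},
$$
Z_H(U) \leq Z_H(U \setminus N_H[A']) \leq p^{-2} Z_H(\cB).
$$
By Lemma~\ref{mt-lemma}, it now suffices to show that $p_B Z_H(\cB \setminus N_H[B]) \leq Z_H(U)$. This is clear if $B = A$. Otherwise $B$ clashes with $A$, so $B \notin U$. Monotonicity and (\ref{ratio-eqn}) then give
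\[
p_B Z_H(\cB \setminus N_H[B]) \leq p_B Z_H(U \setminus N_H(B)) < Z_H(U). \qedhere
\]
\end{proof}

\section{The structure of the tight events}
\label{struct-sec}
To motivate this section, consider the problem of orienting the edges of a graph so that no vertex is a sink. This instance is extremal. If the graph has a cycle, we can orient it consistently, and this satisfies every vertex which the cycle touches. We show that the same move is available on any long induced cycle of tight events. In the language of satisfiability, the cycle gives an autarky \cite{MS}.

\begin{lemma}[Cycle Lemma]
\label{cycle-lemma}
Let $B_1, \dots, B_\ell$ be tight events forming an induced cycle of $G$, with $\ell > k$. Then there is an explicit assignment $\alpha$ to the variables of these events, which falsifies every bad-event involving any of those variables.
\end{lemma}
\begin{proof}
Indices are taken modulo $\ell$. The cycle is induced and $\ell \geq 4$, so each of its variables belongs either to one event $B_t$ or to two consecutive events $B_t, B_{t+1}$. In the first case, let $\alpha$ give it the value demanded by $B_t$. In the second case, let $\alpha$ give it the value demanded by $B_{t+1}$.

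Each $B_t$ clashes with $B_{t+1}$, and so it is falsified by $\alpha$. Now let $A$ be an event off the cycle which is adjacent to some $B_t$, and suppose that $\alpha$ does not falsify $A$. Since $B_t$ is tight, it clashes with $A$ on some variable $i_t$. The value $\alpha(i_t)$ is the one demanded by $A$, so it is not the one demanded by $B_t$. This is only possible if $i_t$ belongs to $B_{t+1}$ as well. Thus $A$ is adjacent to $B_{t+1}$.

Continuing around the cycle, we find for every $t$ a variable of $A$ which is shared by $B_t$ and $B_{t+1}$. These $\ell$ variables are distinct. But $A$ has at most $k < \ell$ variables, which is a contradiction.
\end{proof}

When there is no long induced cycle, we can use the following result of Kosowski, Li, Nisse \& Suchan.

\begin{theorem}[\cite{KLNS}]
\label{klns-thm}
There is a polynomial-time algorithm which, given a graph and an integer $k \geq 3$, returns either an induced cycle of length greater than $k$, or a tree decomposition in which every bag contains a path of at most $k-1$ vertices dominating that bag.
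\end{theorem}

The events involving a given variable form a clique of $G$. Under Shearer's criterion their probabilities sum to less than $1$, so there are at most $1/p$ of them. This is all that we need from the criterion in the next statement.

\begin{proposition}
\label{count-prop}
Suppose each variable belongs to at most $1/p$ events. In deterministic polynomial time we can find a partial assignment $\alpha$ and a set $\cB' \subseteq \cB$ with the following properties.
\begin{enumerate}
\item $\alpha$ falsifies every event of $\cB \setminus \cB'$, and assigns no variable of any event in $\cB'$.
\item Let $S$ be any set of events which are tight in the instance $\cB'$, and let $y$ be any partial assignment of positive probability. Then $P_\Omega(\text{all events of $S$ are false} \mid y)$ can be computed exactly in time $p^{-O(k^2)} L^{O(1)}$.
\end{enumerate}
\end{proposition}
\begin{proof}
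Apply Theorem~\ref{klns-thm} to each component of $G[\cT]$. If it returns a cycle, assign the variables of the cycle as in Lemma~\ref{cycle-lemma}, and delete all events involving them. Then start again on the remaining instance, recomputing which events are tight. After at most $m$ such rounds we reach a set $\cB'$ with the first property, together with a tree decomposition of the graph on its tight events.

Adjacent tight events are mutually exclusive. Pairwise non-adjacent events are independent, also when we condition on $y$. So inclusion-exclusion gives
\begin{equation}
\label{ie-eqn}
P_\Omega(\text{all events of $S$ are false} \mid y) = \sum_{\substack{I \subseteq S \\ \text{$I$ independent in $G$}}} \ \prod_{B \in I} \bigl( -P_\Omega(B \mid y) \bigr).
\end{equation}

Consider a bag. The events on its dominating path involve at most $k^2$ variables, and every event of the bag involves one of these. An independent subset of the bag is determined by saying, for each of these variables, which of its events (if any) involves that variable. Hence the bag has at most $(1+1/p)^{k^2} = p^{-O(k^2)}$ independent subsets, and we can list them.

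We now evaluate (\ref{ie-eqn}) by the usual dynamic program on a tree decomposition, which keeps one partial sum for each bag and each possible intersection of $I$ with that bag. Every term is, up to sign, a product of probabilities of values of distinct variables. So all the numbers have polynomially many bits.
\end{proof}

\section{Fast-forwarding the MT algorithm}
\label{ff-sec}
We now prove Theorem~\ref{main-thm}. We first apply Proposition~\ref{count-prop}. The instance $\cB'$ inherits Shearer's criterion, and any solution for it combines with $\alpha$ to give a solution for $\cB$. From here on we replace $\cB$ by $\cB'$, and all terms such as ``tight'' and ``exposed'' refer to this instance.

For $S \subseteq \cB$ and an assignment $y$ to the exposed variables, define
$$
W_y(S) = P_\Omega(\text{all events of $S \cap \cT$ are false} \mid y).
$$
We can compute this quantity by Proposition~\ref{count-prop}.

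\subsection{A recursive resampling rule}
We order the resamplings by a recursive procedure in the style of Moser \cite{Moser}. The procedure $\Fix(B,S)$ is called when $B \notin S$ and all events of $S$ are false. When it returns, all events of $S+B$ are false.

\begin{enumerate}
\item[1.] \emph{Test} whether $B$ is true. If it is false, return.
\item[2.] Resample $B$.
\item[3.] Let $B_1, \dots, B_r$ be the events of $S$ which clash with $B$, in a fixed order. Put $S_0 = S \setminus \{B_1, \dots, B_r\}$ and $S_j = S_{j-1} + B_j$. For $j = 1, \dots, r$, call $\Fix(B_j, S_{j-1})$.
\item[4.] Go to step 1.
\end{enumerate}

The main program numbers the events $A_1, \dots, A_m$, draws the variables from $\Omega$, and then calls $\Fix(A_t, \{A_1, \dots, A_{t-1}\})$ for $t = 1, \dots, m$.

Just before step 2, an event of $S_0$ is false while $B$ is true, and it does not clash with $B$. So it is falsified by a variable outside $B$, and it stays false in step 2. This shows that the calls in step 3 are legal. The second argument gets strictly smaller in each recursive call, so the stack holds at most $m$ calls. Only true events are resampled, so this program is an execution of MT and the bounds of Section~\ref{rare-sec} apply to it.

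\subsection{Forgetting the hidden variables}
Define the \emph{history} to consist of the outcomes of all tests so far, and all values that the exposed variables have taken so far. The history determines the call stack. We next show that we also know the exact conditional distribution of the hidden variables. Invariants of this kind underlie partial rejection sampling \cite{GJL} and the randomness recycler \cite{FH}. The point here is that the loose events do not disturb it.

\begin{proposition}
\label{law-prop}
Condition on a history which ends just before the test in a call $\Fix(B,S)$, and let $y$ be the current values of the exposed variables. Then the hidden variables are distributed as in $\Omega$, conditioned on $y$ and on all events of $S \cap \cT$ being false. The same holds at termination, with $S = \cB$.
\end{proposition}
\begin{proof}
We use induction on the number of tests. At the first test $S = \emptyset$, and the claim is clear.

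Suppose the test finds $B$ false. If $B$ is tight, this adds the condition that $B$ is false. If $B$ is loose, the outcome was determined by $y$. The next test, or the termination of the program, has set $S+B$, as required.

Suppose the test finds $B$ true. The tight events of $S$ which are adjacent to $B$ clash with it, so the condition that they are false becomes redundant. The other tight events of $S$ are exactly those of $S_0 \cap \cT$, and they involve no variable of $B$. So the hidden variables outside $B$ are distributed as in $\Omega$, conditioned on $y$ and on $S_0 \cap \cT$ being false. This distribution does not depend on the values of the variables of $B$. Step 2 redraws those variables independently. The claim therefore holds for the new exposed values and the set $S_0$, which is the set of the next test.
\end{proof}

We can thus run the program without storing the hidden variables at all. A loose event is tested by looking at $y$. A tight event $B$ is tested, in a call $\Fix(B,S)$, by declaring it true with probability
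$$
1 - W_y(S+B)/W_y(S).
$$
Resampling an event only redraws its exposed variables. We call this the \emph{reduced process}. It is a Markov chain whose state consists of $y$ and the call stack, including the position reached within each call. By Proposition~\ref{law-prop}, its history has the same distribution as that of the original program. At every test it has $W_y(S) > 0$.

\subsection{Skipping the quiet calls}
The reduced process may still take exponentially many steps. However, resampling an inner event does not change $y$. We say that a call is \emph{quiet} if it returns without any outer event having been resampled during it, and \emph{noisy} if an outer event is resampled during it. A quiet call can be skipped, provided we know how likely it is. This probability turns out to have a closed form.

Fix $y$, and define
$$
f(S) = \frac{W_y(S)}{Z_G(S \cap \cI)} .
$$

\begin{lemma}
\label{quiet-lemma}
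Let $B \notin S$ be tight, and suppose $W_y(S) > 0$. In the reduced process, the call $\Fix(B,S)$ is quiet with probability
$$
u(B,S) = f(S+B)/f(S),
$$
and noisy with probability $1 - u(B,S)$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. Let $t = 1 - W_y(S+B)/W_y(S)$ be the probability that the first test finds $B$ true.

If $B$ is outer, the call is quiet when this test finds $B$ false, and noisy otherwise. Also $(S+B) \cap \cI = S \cap \cI$. So $u(B,S) = 1-t$ has the stated value.

Now suppose $B$ is inner. It is tight and has no exposed variables, so $S_0 = S \setminus N_G(B)$ and
$$
t = p_B W_y(S_0)/W_y(S).
$$
The events $B_1, \dots, B_r$ are tight, and $W_y(S_j) \geq W_y(S) > 0$ for all $j$. So the induction hypothesis applies to the calls in step 3, as long as $y$ has not changed.

Let $s$ be the probability that the test finds $B$ true and all $r$ of the ensuing calls are quiet. The product of their probabilities telescopes, and with (\ref{rec-eqn}) we get
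$$
s = t \prod_{j=1}^r \frac{f(S_j)}{f(S_{j-1})} = t \, \frac{f(S)}{f(S_0)} = \frac{p_B Z_G(S_0 \cap \cI)}{Z_G(S \cap \cI)} = 1 - \frac{Z_G((S+B) \cap \cI)}{Z_G(S \cap \cI)} < 1 .
$$
After such a pass through the loop, the process is back in the state in which the call began. Since $s < 1$, the call is almost surely either quiet or noisy. It is quiet with probability
\[
\sum_{a \geq 0} s^a (1-t) = \frac{1-t}{1-s} = \frac{W_y(S+B)}{W_y(S)} \cdot \frac{Z_G(S \cap \cI)}{Z_G((S+B) \cap \cI)} = \frac{f(S+B)}{f(S)} . \qedhere
\]
\end{proof}

We can now pass directly to the next significant step, in the manner of rejection-free Monte Carlo simulation \cite{BKL}. Whenever the reduced process is about to test an inner event $B$ in a call $\Fix(B,S)$, we instead perform the following \emph{jump}.

\begin{enumerate}
\item[1.] With probability $u(B,S)$, return from the call and end the jump.
\item[2.] Otherwise, repeat the following as long as the top call $\Fix(B,S)$ on the stack has $B$ inner:
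\begin{enumerate}
\item[2a.] With $B_j, S_j$ as in that call, compute $u_j = u(B_j, S_{j-1})$ for $j = 1, \dots, r$.
\item[2b.] Choose $j$ with probability proportional to $\pi_j = u_1 \cdots u_{j-1} (1-u_j)$.
\item[2c.] Record that the call has reached index $j$ of its step 3, and push $\Fix(B_j, S_{j-1})$ on the stack.
\end{enumerate}
\item[3.] The top call is now for an outer event. Declare this event true, resample it, and end the jump.
\end{enumerate}

\begin{proposition}
\label{jump-prop}
Run the reduced process from such a test until either that call returns or an outer event has been resampled. The resulting state has the same distribution as the state after a jump.
\end{proposition}
\begin{proof}
From any of its tests onward, a call behaves like a new call with the same arguments. By Lemma~\ref{quiet-lemma} it is quiet with probability $u(B,S)$, and in that case it returns with $y$ unchanged. This is step 1 of the jump.

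Now condition on the call being noisy. If $B$ is inner, then it makes some number $a \geq 0$ of passes through its loop with only quiet subcalls, followed by a pass in which the first noisy subcall has some index $j$. With $s, t$ as in Lemma~\ref{quiet-lemma}, the unconditional probability of this is $s^a t \pi_j$. So $j$ has conditional probability proportional to $\pi_j$. The value of $a$ does not affect the state.

Given $a$ and $j$, the subcall $\Fix(B_j,S_{j-1})$ is a new call with the same $y$, conditioned on being noisy. We repeat the argument for it. Within $m$ repetitions we reach a noisy call for an outer event. Such a call finds its event true at the first test and resamples it, as in step 3 of the jump.
\end{proof}

\subsection{Bounding the running time}
\begin{proof}[Proof of Theorem~\ref{main-thm}]
Run the reduced process with jumps. By Propositions~\ref{law-prop} and~\ref{jump-prop}, its resamplings of outer events and its final value of $y$ are distributed as in an execution of MT. By Proposition~\ref{outer-prop}, the expected number of outer resamplings is at most $m p^{-2}$.

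Call a jump, or a test of an outer event, a \emph{move}. Every move ends either in an outer resampling or in a return from a call. Consider a stretch of consecutive moves which all end in returns. At its start there are at most $m$ calls on the stack, and none of them begins a new pass through step 3 during the stretch. Each return ends one of these calls, or a call made directly by one of them or by the main program. So the stretch has $O(m^2)$ moves, and the expected total number of moves is $O(m^3 p^{-2})$.

A move needs $O(m^2)$ values of $W_y$ and $f$. Note that $Z_G(S \cap \cI) = W_y(S \cap \cI)$ by (\ref{ie-eqn}), so Proposition~\ref{count-prop} computes each of these values in time $p^{-O(k^2)} L^{O(1)}$. They are rationals with polynomially many bits, so the random choices can be made exactly in expected polynomial time.

At termination, $y$ falsifies all loose events and $W_y(\cB) > 0$. We assign the hidden variables one at a time. Each time, we use Proposition~\ref{count-prop} to choose a value for which the conditional probability of avoiding $\cT$ stays positive. The result is a solution.
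\end{proof}

\section{Applications}
\label{app-sec}

\subsection{General bad-events}
Suppose now that each bad-event is given by a truth table on a nonempty set of at most $k$ variables. As before, two events are adjacent if their sets of variables meet.

\begin{theorem}
\label{general-thm}
Suppose every value of every variable has probability at least $\gamma$, where $0 < \gamma \leq 1/2$. If Shearer's criterion holds, then a solution can be found in expected time $\gamma^{-O(k^3)} L^{O(1)}$.
\end{theorem}
\begin{proof}
Replace each event by its \emph{atoms}, one for each assignment to its variables which makes it true. If an atom arises from several events, keep it for only one of them. Each atom has probability at least $\gamma^k$.

The atoms of one event are pairwise adjacent, and atoms of different events are adjacent exactly when those events are. Let $S$ be a set of atoms, and let $p'_B \leq p_B$ be the total probability of the atoms of $B$ in $S$. Then the value of $Z$ at $S$ in the new instance is the polynomial $Z_G(\cB)$ of the old instance, evaluated at $(p'_B)$.

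This polynomial is multilinear. So its value at $(p'_B)$ is a convex combination of its values at the corners of the box $\prod_B [0,p_B]$. Those values are the numbers $Z_G(U)$ for $U \subseteq \cB$, which are positive. Hence the atoms satisfy Shearer's criterion, and Theorem~\ref{main-thm} applies with $p = \gamma^k$.
\end{proof}

\subsection{SAT}
For a CNF formula, we let $\Omega$ be uniform and take one atomic bad-event for each clause, namely that the clause is violated.

\begin{corollary}
Suppose a CNF formula satisfies Shearer's criterion.
\begin{enumerate}
\item If each clause has at most $k$ literals, a satisfying assignment can be found in expected time $2^{O(k^3)} L^{O(1)}$.
\item If all clauses have the same number of distinct variables, a satisfying assignment can be found in expected time $2^{O(\log^3 L)}$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first part is Theorem~\ref{main-thm} with $p = 2^{-k}$. For the second, let $k$ be the common length. If $m \leq 2^{k-1}$, a random assignment succeeds with probability at least $1/2$. Otherwise $k < 1 + \log_2 m$, and we use the first part.
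\end{proof}

\subsection{Extremal instances}
For extremal instances we need neither randomness nor the promise that a solution exists.

\begin{theorem}
Consider an instance in which each event is given by a truth table on at most $k$ variables, each variable takes at most $q \geq 2$ values, and no assignment makes two adjacent events true. In deterministic time $q^{O(k^3)} L^{O(1)}$ we can decide whether it has a solution, and find one if so.
\end{theorem}
\begin{proof}
Let $\Omega$ be uniform, and pass to atoms as in Theorem~\ref{general-thm}. Any two adjacent atoms clash, so all atoms are tight, and they remain so when others are deleted. The atoms involving a given variable are pairwise disjoint and have probability at least $p = q^{-k}$, so there are at most $1/p$ of them.

Thus Proposition~\ref{count-prop} applies. By its first part, the instance has a solution if and only if $\cB'$ does. By its second part, we can compute the probability of avoiding $\cB'$. If this is positive, we fix the variables one at a time so as to keep it positive.
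\end{proof}

\end{document}
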